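\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\scshape Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{S}^1}
\newcommand{\Tor}{\mathbb{T}^2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Gp}{\Gamma_{\operatorname{perm}}}
\newcommand{\Gb}{\Gamma_{\operatorname{bot}}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of well-posedness and decay for the Muskat problem
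with discontinuous permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of two theorems of Granero-Belinch\'on and Shkoller on the
one-phase Muskat problem in a two-layer porous medium. The first is local
well-posedness for Rayleigh--Taylor stable $H^2$ interfaces of any size, when the
layers meet along an $H^{2.5}$ curve. The second is global existence and
exponential decay for small data, when that curve is flat. The proof rests on the
fact that the divided difference of an $H^2$ function on the circle lies in the
Banach algebra $H^{1.5}$ of the two-dimensional torus. This leads to an exact
quasilinear parabolic equation for the second derivative of the interface, which is
solved by one contraction in the energy space. No regularization, localization or
paradifferential calculus is needed, and no elliptic regularity theorem is quoted.

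\tableofcontents

\section{Introduction}

\subsection{The Muskat problem in two layers}
Let $\TT=\RR/2\pi\mathbb{Z}$. A fluid of unit density and viscosity fills the two
layers
\begin{align*}
\Omega^+(t)&=\{(x_1,x_2)\in\TT\times\RR:\ -1+f(x_1)<x_2<h(x_1,t)\},\\
\Omega^-&=\{(x_1,x_2)\in\TT\times\RR:\ -2<x_2<-1+f(x_1)\},
\end{align*}
in which the permeability $\beta$ takes the constant values $\beta^\pm>0$. We write
$\Gamma(t)$, $\Gp$ and $\Gb$ for the graphs of $h(\cdot,t)$, $-1+f$ and $-2$, and $n$
for the upward unit normal to any of them. Under unit gravity, the velocity $u$, the
pressure $p$ and the height $h$ obey
\begin{subequations}\label{muskat}
\begin{alignat}{2}
u^\pm=-\beta^\pm\nabla(p^\pm+x_2),\qquad \operatorname{div}u^\pm&=0
 &&\text{in }\Omega^\pm(t),\\
\jump{p}=0,\qquad \jump{u\cdot n}&=0 &&\text{on }\Gp,\\
p^+=0,\qquad h_t&=u^+\cdot(-h',1)\qquad &&\text{on }\Gamma(t),\\
u^-\cdot n&=0 &&\text{on }\Gb,
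\end{alignat}
\end{subequations}
where $\jump{p}=p^+-p^-$. By Darcy's law, $\jump{u\cdot n}=0$ is equivalent to the
condition $\jump{\nabla p\cdot n}=-\jump{1/\beta}\,u^+\cdot n$ used in \cite{GS}. The
three curves are initially disjoint: with $h_0=h(\cdot,0)$,
\begin{equation}\label{notouch}
-2<-1+f<h_0\quad\text{on }\TT.
\end{equation}

\subsection{A brief account of earlier work}
For constant permeability, Cheng, Granero-Belinch\'on \& Shkoller \cite{CGS} solved
the one-phase problem with $H^2$ data. Matioc \cite{Mat1,Mat2} treated $H^2$ data for
two fluids of different viscosities, using layer potentials and abstract parabolic
theory. Abels, Matioc \& Walker \cite{AMW} have carried that method to critical Besov
spaces. Alazard, Meunier \& Smets \cite{AMS} and Nguyen \& Pausader \cite{NP} reached
all subcritical Sobolev spaces, in any dimension, through paradifferential estimates
for the Dirichlet-to-Neumann operator. Global results for large one-phase data are
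due to Dong, Gancedo \& Nguyen \cite{DGN} and Alazard \& Koch \cite{AK}.

For two fluids and a permeability jump, local existence was proved by Berselli,
C\'ordoba \& Granero-Belinch\'on \cite{BCG} and Pernas-Casta\~no \cite{Per}. Global
results for a jump across a flat line were obtained by Patel \& Shankar \cite{PS} and
Alonso-Or\'an \& Granero-Belinch\'on \cite{AG}.

The two theorems below are due to Granero-Belinch\'on \& Shkoller \cite{GS}. Their
proof pulls \eqref{muskat} back to fixed strips and combines higher-order energy
estimates, Hodge-type elliptic estimates and a two-parameter regularization. It refers
to \cite{CGS} for several estimates, for the approximate solutions and for uniqueness.
We know of no other proof. Nguyen \& Pausader note that their formalism can
accommodate a permeability jump, but they leave that case aside.

\subsection{Methodology}
We write \eqref{muskat} as $h_t=F(h)$ and prove the identity
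\begin{equation}\label{key}
F(h)'=a\,h'h''-\HH(a\,h'')+R(h).
\end{equation}
Here $\HH$ is the Hilbert transform, and $a=a(h)$ is a positive multiple of
$-\partial p/\partial n$. The point is that $a\in H^1$ and $R\in H^{0.5}$ are
\emph{smooth functions of $h\in H^2$}, so that estimates for differences of solutions
come for free. The function $w=h''$ then solves a parabolic equation in
$H^{0.5}\subset L^2\subset H^{-0.5}$. One contraction gives existence, uniqueness,
continuity in time and the gain of half a derivative. Decay follows by expanding
\eqref{key} at $h=0$.

The identity \eqref{key} expresses that $u_1-iu_2$ is holomorphic. To control $R$, we
compare the Cauchy integral on a graph with $\HH$. The difference is governed by the
logarithm of a divided difference, and we take this logarithm in a Banach algebra.

Several ingredients are borrowed. Vortex sheets and the resulting equation of the
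second kind are used in \cite{BMO,CCG}, and with a permeability jump in
\cite{BCG,Per}. Splitting the Cauchy integral into $\HH$ and a smoothing operator, with
the help of divided differences, is familiar for smoother curves from Beale, Hou \&
Lowengrub \cite{BHL} and Ambrose \cite{Amb}. The case $s=1$ of Lemma \ref{divided} is
Douglas's formula \cite{Dou}. The principal part of \eqref{key} is the one-dimensional
form of those found in \cite{AMS,NP}, and quasilinearization by exact identities is
the approach of \cite{AMS}. Lemma \ref{garding} uses the pointwise inequality of
C\'ordoba \& C\'ordoba \cite{CC}, and the contraction follows the scheme of Cl\'ement
\& Li \cite{CL}. Our contribution is to observe that the Banach algebra argument works
at the regularity $H^2$, and that it yields \eqref{key} with a remainder good enough
for that scheme. The method is two-dimensional, and we do not pursue the lower
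regularity of \cite{AMW,AMS,NP}.

\subsection{The main results}
The initial pressure $p_0$ is determined by $h_0$. The Rayleigh--Taylor condition is
\begin{equation}\label{RT}
-\frac{\partial p_0}{\partial n}>0\quad\text{on }\Gamma(0).
\end{equation}

\begin{theorem}[Local well-posedness in $H^2$]\label{local}
Let $f\in H^{2.5}(\TT)$, let $h_0\in H^2(\TT)$ have zero mean, and assume
\eqref{notouch} and \eqref{RT}. For some $T=T(h_0,f)>0$, the system \eqref{muskat} has
exactly one solution with $h(0)=h_0$ and
\begin{align*}
h&\in C([0,T];H^2(\TT))\cap L^2(0,T;H^{2.5}(\TT)),\\
u^\pm&\in C([0,T];H^{1.5}(\Omega^\pm(t)))\cap L^2(0,T;H^2(\Omega^\pm(t))),\\
p^\pm&\in C([0,T];H^{2.5}(\Omega^\pm(t)))\cap L^2(0,T;H^3(\Omega^\pm(t))).
\end{align*}
The norms in these spaces, and the norm of $h_t$ in $L^2(0,T;H^{1.5}(\TT))$, are at
most $C(h_0,f)$. Moreover,
\begin{equation}\label{law}
\|h(t)\|_{L^2(\TT)}^2+2\sum_\pm\int_0^t
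\Big\|\frac{u^\pm(s)}{\sqrt{\beta^\pm}}\Big\|^2_{L^2(\Omega^\pm(s))}ds
=\|h_0\|_{L^2(\TT)}^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Global well-posedness and decay in $H^2$]\label{global}
Let $f=0$. There is $\mathscr{C}>0$ with the following property. If $h_0$ has zero
mean and $\|h_0\|_{H^2(\TT)}<\mathscr{C}$, then \eqref{notouch} and \eqref{RT} hold,
and \eqref{muskat} has exactly one solution with $h(0)=h_0$ and
\begin{align*}
h&\in C([0,\infty);H^2(\TT))\cap L^2(0,\infty;H^{2.5}(\TT)),\\
u^\pm&\in C([0,\infty);H^{1.5}(\Omega^\pm(t)))\cap L^2(0,\infty;H^2(\Omega^\pm(t))),\\
p^\pm+x_2&\in C([0,\infty);H^{2.5}(\Omega^\pm(t)))\cap L^2(0,\infty;H^3(\Omega^\pm(t))).
\end{align*}
It satisfies $\|h(t)\|_{H^2(\TT)}\le\|h_0\|_{H^2(\TT)}\,e^{-\gamma t/2}$ with
$\gamma=\beta^+/2$.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of the arXiv version of \cite{GS}, with two misprints
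corrected. The energy law is stated there with $u^\pm/\beta^\pm$, whereas the identity
proved in its Section 3.2 is \eqref{law}. Also, square integrability on $(0,\infty)$
is stated for $p$ rather than $p+x_2$, although $p=-x_2$ at rest.
\end{remark}

\begin{remark}\label{meaning}
As in \cite{GS}, continuity in time on the moving domain is understood after pull-back
to the strips $\DD^+=\TT\times(-1,0)$ and $\DD^-=\TT\times(-2,-1)$. We prove it for
every family of diffeomorphisms $\psi(t):\overline{\DD^\pm}\to\overline{\Omega^\pm(t)}$
that is continuous in $H^{2.5}$. Such families exist near each time $t_0$. Indeed,
choose smooth $h_*,f_*$ close to $h(t_0),f$ in $H^2$, and map the strips onto the
corresponding layers, affinely on each vertical segment. Then add to the second
component a bounded linear $H^{2.5}$ extension of the boundary errors $h(t)-h_*$,
$f-f_*$ and $0$. This correction is small in $C^1$.
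\end{remark}

\subsection{Notation and classical facts used throughout the paper}
We write $H^s=H^s(\TT)$ and $|g|_s=\|(1-\partial_x^2)^{s/2}g\|_{L^2}$. A prime is a
derivative on $\TT$, and integrals with no domain are over $\TT$. The Hilbert transform
\[
\HH g(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\cot\frac{x-y}2\,g(y)\,dy
\]
has symbol $-i\operatorname{sgn}k$, and $\Lambda=\HH\partial_x$ has symbol $|k|$. We
put $\Tor=\TT\times\TT$, and identify $(x_1,x_2)$ with $\zeta=x_1+ix_2$. A map between
Banach spaces is \emph{smooth} if it is $C^\infty$ in the sense of Fr\'echet. Such a
map is locally Lipschitz. Constants may always depend on $f$ and $\beta^\pm$. Besides
the Fredholm alternative, we use three classical tools.

\medskip\noindent\emph{Sobolev spaces.}
We use the embedding, compactness, trace and interpolation theorems. On a Lipschitz
domain we take the Sobolev--Slobodeckij norms, and the constants depend only on the
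Lipschitz character. The spaces $H^s$, $s\ge1$, are Banach algebras, and so is
$H^{1.5}$ of $\Tor$ or of a strip. In these algebras, a function without zeros is
invertible, and inversion and the exponential are smooth maps. Interpolation between
$L^2$ and $H^1$, followed by the Leibniz rule, gives
\begin{equation}\label{product}
|mg|_{0.5}\le C|m|_1|g|_{0.5},\qquad
|mg|_{1.5}\le C\big(|m|_1|g|_{1.5}+|m|_{1.5}|g|_1\big).
\end{equation}

\medskip\noindent\emph{The Plemelj formulas}
(\cite[Chapter 2]{Mus}, in the variable $e^{i\zeta}$).
Let $\eta\in C^{1,1/2}(\TT)$ be real, let $z(x)=x+i\eta(x)$, and let
$g\in C^{1/2}(\TT)$. This includes $\eta\in H^2$ and $g\in H^1$. The function
\[
\CC_\eta g(\zeta)=\frac1{4\pi i}\int\cot\frac{\zeta-z(y)}2\,g(y)z'(y)\,dy
\]
is holomorphic off the graph of $\eta$. It extends continuously to the graph from
above $(+)$ and from below $(-)$, with boundary values
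\begin{equation}\label{plemelj}
(\CC_\eta g)^\pm(x)=\mp\frac{g(x)}2
+\frac1{4\pi i}\,\mathrm{p.v.}\!\int\cot\frac{z(x)-z(y)}2\,g(y)z'(y)\,dy .
\end{equation}

\medskip\noindent\emph{Lions' theorem on linear parabolic equations}
(\cite[Chapter XVIII]{DL}).
The space $\WW_T=L^2(0,T;H^{0.5})\cap H^1(0,T;H^{-0.5})$ embeds in $C([0,T];L^2)$, and
its real elements satisfy $\frac d{dt}|w|_0^2=2\langle w_t,w\rangle$. Suppose that
$A\in C([0,T];\LL(H^{0.5},H^{-0.5}))$ and that
$\langle A(t)w,w\rangle\ge c|w|_{0.5}^2-M|w|_0^2$, with $c>0$. Then for $w_0\in L^2$
and $r\in L^2(0,T;H^{-0.5})$, the problem $w_t+Aw=r$, $w(0)=w_0$ has a unique solution
in $\WW_T$. For $T\le1$, Gr\"onwall's inequality gives
\begin{equation}\label{lions}
\|w\|_T:=\max_{[0,T]}|w|_0+\|w\|_{L^2(0,T;H^{0.5})}
\le C(c,M)\big(|w_0|_0+\|r\|_{L^2(0,T;H^{-0.5})}\big).
\end{equation}

\section{The Muskat problem in the vortex-sheet formulation}

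\subsection{Divided differences}
For a function $m$ on $\TT$, let
\[
\delta m(x,y)=\frac{m(x)-m(y)}{e^{ix}-e^{iy}} .
\]

\begin{lemma}[Divided differences]\label{divided}
For $s\ge1$, $\|\delta m\|_{H^{s-0.5}(\Tor)}\le C|m|_s$.
\end{lemma}

\begin{proof}
By the geometric sum formula, $\delta(e^{ikx})$ is, up to sign, a sum of $|k|$ distinct
characters $e^{i(jx+ly)}$ with $j+l=k-1$ and $|j|,|l|\le|k|$. Different values of $k$
give different characters. Hence
$\|\delta m\|^2_{H^{s-0.5}}\le C\sum_k|k|(1+k^2)^{s-0.5}|\hat m(k)|^2\le C|m|_s^2$.
\end{proof}

We combine this lemma with two simple facts. By the Cauchy--Schwarz inequality, an
integral operator with kernel $\kappa\in H^s(\Tor)$, $s\ge0$, maps $L^2$ to $H^s$ with
norm at most $C\|\kappa\|_{H^s}$. Also,
\begin{equation}\label{cot}
\cot\frac{\zeta-\xi}2=i\,\frac{e^{i\zeta}+e^{i\xi}}{e^{i\zeta}-e^{i\xi}}
=i+\frac{2ie^{i\xi}}{e^{i\zeta}-e^{i\xi}} .
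\end{equation}

\begin{lemma}[Commutators]\label{comm}
The commutator $[m,\HH]g=m\HH g-\HH(mg)$ satisfies
\[
|[m,\HH]g|_{0.5}\le C|m|_1|g|_0,\qquad |[m,\HH]g|_{1.5}\le C|m|_{1.5}|g|_1 .
\]
If $m\in H^1$, it is compact on $H^1$.
\end{lemma}

\begin{proof}
Its kernel is $\frac i{2\pi}(e^{ix}+e^{iy})\,\delta m$, so Lemma \ref{divided} gives
the first bound. The second follows from the first, from \eqref{product}, and from
$([m,\HH]g)'=[m,\HH]g'+m'\HH g-\HH(m'g)$. Thus $[m,\HH]$ is compact on $H^1$ when $m$
is smooth. Its norm on $H^1$ is at most $C|m|_1$, so compactness extends to
$m\in H^1$.
\end{proof}

\begin{lemma}[The Cauchy integral on an $H^2$ graph]\label{trace}
There is a smooth map $K:H^2(\TT;\RR)\to\LL(H^1,H^{1.5})$ such that
\[
(\CC_\eta g)^\pm=\tfrac12(\mp1-i\HH)g+K(\eta)g\qquad\text{for }g\in H^1.
\]
\end{lemma}

\begin{proof}
Let $Z=e^{iz}=e^{ix-\eta}$ and $q_\eta=\delta Z$. By Lemma \ref{divided},
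$\eta\mapsto q_\eta$ is smooth from $H^2$ to the algebra $H^{1.5}(\Tor)$. Since $Z$ is
injective on $\TT$ and $Z'\ne0$, the function $q_\eta$ has no zeros. As $q_0=1$,
\[
\ell_\eta=\int_0^1\frac{\partial_\tau q_{\tau\eta}}{q_{\tau\eta}}\,d\tau
\in H^{1.5}(\Tor)
\]
is a continuous logarithm of $q_\eta$, and it depends smoothly on $\eta$. For $y\ne x$,
\eqref{cot} gives
\[
z'(y)\cot\frac{z(x)-z(y)}2-\cot\frac{x-y}2
=-\eta'(y)+\frac{2Z'(y)}{Z(x)-Z(y)}-\frac{2ie^{iy}}{e^{ix}-e^{iy}}
=-\partial_y\big(\eta(y)+2\ell_\eta\big).
\]
Insert this in \eqref{plemelj} and integrate by parts on $|x-y|>\epsilon$. The boundary
terms cancel as $\epsilon\to0$, because $\eta$, $\ell_\eta$ and $g$ are continuous. We
obtain the stated formula with
\[
K(\eta)g(x)=\frac1{4\pi i}\int\big(\eta(y)+2\ell_\eta(x,y)\big)\,g'(y)\,dy .
\]
This is a kernel in $H^{1.5}(\Tor)$, smooth in $\eta$, acting on $g'\in L^2$.
\end{proof}

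\subsection{Constructing the velocity}
Fix $h$ in the open set $\OO=\{h\in H^2(\TT;\RR):h>-1+f\}$, and let $\Gamma$ be its
graph. Given a real $d\in H^2$, we seek harmonic functions
$\phi^\pm\in C^1(\overline{\Omega^\pm})$ such that, with $u=-\beta\nabla\phi$,
\begin{equation}\label{elliptic}
\phi^+=d\ \text{ on }\Gamma,\qquad
\jump{\phi}=\jump{u\cdot n}=0\ \text{ on }\Gp,\qquad
u\cdot n=0\ \text{ on }\Gb .
\end{equation}
For a solution, put $G(h)d=-u^+\cdot(-h',1)|_\Gamma$. The divergence theorem gives
\begin{equation}\label{green}
\int G(h)d\,dx=0,\qquad
\int d\;G(h)d\,dx=\int_{\Omega^+\cup\Omega^-}\frac{|u|^2}\beta .
\end{equation}
In particular \eqref{elliptic} has at most one solution. With $\phi=p+x_2$ and $d=h$,
the system \eqref{muskat} becomes
\begin{equation}\label{evol}
h_t=F(h):=-G(h)h .
\end{equation}

To solve \eqref{elliptic}, we place vortex sheets on $\Gamma$, on $\Gp$, and on their
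reflections across $\Gb$. Let $\eta_1=h$, $\eta_2=-1+f$ and $z_j=x+i\eta_j$. For real
$\omega=(\omega_1,\omega_2)\in H^1\times H^1$, set
\begin{equation}\label{ansatz}
u_1-iu_2=U=\sum_{j=1}^2\big(\CC_{\eta_j}g_j-\CC_{-4-\eta_j}\overline{g_j}\big),
\qquad g_j=\frac{\omega_j}{z_j'} .
\end{equation}
Then $u$ is free of divergence and curl off the four curves. On $\Gb$ we have
$\CC_{-4-\eta_j}\overline{g_j}=-\overline{\CC_{\eta_j}g_j}$, so $u_2=0$ there. As
$x_2\to+\infty$, both integrals in the $j$th term tend to $-\frac1{4\pi}\int\omega_j$,
and $U\to0$ exponentially.

Let $U_j^\pm$ be the boundary values of $U$ on the graph of $\eta_j$, from above and
from below. Thus the fluid side of $\Gamma$ corresponds to $U_1^-$. The four curves are
disjoint. By \eqref{cot}, the kernel that couples two different curves therefore lies
in $H^{1.5}(\Tor)$ and is smooth in $h$. Together with Lemma \ref{trace}, this gives
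\begin{equation}\label{U}
U_j^\pm=\tfrac12(\mp1-i\HH)g_j+Q_j\omega,
\end{equation}
where $Q_j\in\LL(H^1\times H^1,H^{1.5})$ is a smooth function of $h\in\OO$. Multiplying
by $z_j'$, we get
\begin{equation}\label{S}
z_j'U_j^\pm=\tfrac12(\mp1-i\HH)\omega_j+S_j\omega,\qquad
S_j\omega=-\tfrac i2[z_j',\HH]g_j+z_j'Q_j\omega .
\end{equation}
The operator $S_j\in\LL(H^1\times H^1,H^1)$ is smooth in $h$. It is compact, by Lemma
\ref{comm} and the compactness of $H^{1.5}\subset H^1$.

On the graph of $\eta_j$,
\begin{equation}\label{components}
z_j'U=u\cdot(1,\eta_j')-i\,u\cdot(-\eta_j',1).
\end{equation}
The jump in \eqref{S} is real, so $u\cdot n$ is continuous across $\Gamma$ and $\Gp$.
It remains to impose $u^+\cdot(1,h')=-\beta^+d'$ on $\Gamma$ and
$\jump{u\cdot(1,f')/\beta}=0$ on $\Gp$. By \eqref{S}, these conditions read
\begin{equation}\label{fredholm}
\omega_1+2\re S_1\omega=-2\beta^+d',\qquad
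\omega_2+2\,\frac{\beta^+-\beta^-}{\beta^++\beta^-}\re S_2\omega=0 .
\end{equation}
If they hold, then $u^+$ has zero circulation along $\Gamma$, hence along $\Gp$, and
then so does $u^-$. Thus $u^\pm=-\beta^\pm\nabla\phi^\pm$ with $\phi^\pm$ periodic.
Moreover $\phi^+-d$ is constant on $\Gamma$, and $\jump\phi$ is constant on $\Gp$.
After adding constants to $\phi^\pm$, we have a solution of \eqref{elliptic}.

\begin{lemma}[Solvability]\label{solve}
The system \eqref{fredholm} has a unique solution $\omega\in H^1\times H^1$. The
solution operator $d\mapsto\omega$ in $\LL(H^2,H^1\times H^1)$ and the operator
$G(h)\in\LL(H^2,H^1)$ are smooth functions of $h\in\OO$.
\end{lemma}

\begin{proof}
The left side of \eqref{fredholm} is a compact perturbation of the identity, smooth in
$h$, and $G(h)d=\im(z_1'U_1^-)$. So it suffices to prove injectivity. If $\omega$
solves \eqref{fredholm} with $d=0$, then $U=0$ in $\Omega^\pm$ by \eqref{green}. The
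jumps in \eqref{S} give $\omega_2=0$ and $z_1'U_1^+=-\omega_1$. Since $U$ decays
exponentially, it has a bounded periodic primitive above $\Gamma$. The imaginary part
of this primitive is constant on $\Gamma$, because $\omega_1$ is real. It is then
constant everywhere above $\Gamma$, by the maximum principle in the variable
$e^{i\zeta}$, in which $x_2=+\infty$ is a removable singularity. Hence $U=0$ above
$\Gamma$, and $\omega_1=0$.
\end{proof}

\subsection{The equation for \texorpdfstring{$h''$}{h''}}
From now on $d=h$. By Lemma \ref{solve} and \eqref{U}, the functions $\omega_j$, $g_j$,
$v:=U_1^-$, $F(h)$ and
\[
a=a(h):=\frac{\beta^++F(h)}{1+(h')^2}
\]
are smooth functions of $h\in\OO$ with values in $H^1$. Darcy's law gives
$\beta^++F(h)=-\beta^+\nabla p\cdot(-h',1)$ on $\Gamma$. So the Rayleigh--Taylor
condition \eqref{RT} says exactly that $a(h_0)>0$.

\begin{lemma}[Quasilinear structure]\label{structure}
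The identity \eqref{key} holds for $h\in\OO$, with a smooth map $R:\OO\to H^{0.5}$.
\end{lemma}

\begin{proof}
Write $z=z_1$ and $F=F(h)$. By \eqref{components}, $z'v=-\beta^+h'-iF$, that is,
$v=i\beta^+-i(\beta^++F)/z'$. Differentiating,
\begin{equation}\label{dv}
iz'v'=F'-(\beta^++F)\frac{z''}{z'}=F'-ah'h''-iah'' .
\end{equation}
The operator $(1+i\HH)(1-i\HH)=1+\HH^2$ annihilates derivatives. So \eqref{U} gives
$(1+i\HH)v'=(1+i\HH)(Q_1\omega)'$. Now apply $1+i\HH$ to \eqref{dv} and take real
parts:
\[
F'-ah'h''+\HH(ah'')=\re\Big(iz'(1+i\HH)(Q_1\omega)'+[z',\HH]v'\Big)=:R(h).
\]
Here $z'\in H^1$, $(Q_1\omega)'\in H^{0.5}$ and $v'\in L^2$ are smooth in $h$. By
\eqref{product} and Lemma \ref{comm}, so is $R(h)\in H^{0.5}$.
\end{proof}

Define $A(h)w=\Lambda(aw)-(ah'w)'$ and $r(h)=R(h)'$. By \eqref{product}, the maps
$A:\OO\to\LL(H^{0.5},H^{-0.5})$ and $r:\OO\to H^{-0.5}$ are smooth. Differentiating
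\eqref{key}, we obtain
\begin{equation}\label{quasi}
F(h)''=-A(h)h''+r(h)\qquad\text{for }h\in\OO\cap H^{2.5}.
\end{equation}

\section{\emph{A priori} estimates}
In Lemmas \ref{garding} and \ref{pressure}, the constants are locally bounded as
functions of $h\in\OO$, for the $H^2$ topology.

\subsection{The energy estimate}
\begin{lemma}[G\aa rding's inequality]\label{garding}
If $a(h)\ge\nu>0$, then every real $w\in H^{0.5}$ satisfies
\[
\langle A(h)w,w\rangle\ge\frac\nu2|w|_{0.5}^2-C_\nu|w|_0^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. The formula
$\Lambda w(x)=\frac1{4\pi}\,\mathrm{p.v.}\!\int\frac{w(x)-w(y)}{\sin^2((x-y)/2)}\,dy$
gives
\[
\mu:=w\Lambda w-\tfrac12\Lambda(w^2)
=\frac1{8\pi}\int\frac{(w(x)-w(y))^2}{\sin^2((x-y)/2)}\,dy\ge0 .
\]
Also $\int\mu=\int w\Lambda w\ge|w|_{0.5}^2-|w|_0^2$. Since $a,ah'\in H^1$,
\[
\langle A(h)w,w\rangle=\int a\mu+\frac12\int\big(\Lambda a-(ah')'\big)w^2
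\ge\nu\big(|w|_{0.5}^2-|w|_0^2\big)-C\|w\|_{L^4}^2 .
\]
We conclude with $\|w\|_{L^4}^2\le C|w|_{0.25}^2\le C|w|_0|w|_{0.5}$ and Young's
inequality.
\end{proof}

\subsection{Velocity and pressure estimates}
These estimates are not needed to construct $h$. They serve only to recover the
regularity of $u$ and $p$.

\begin{lemma}[The Cauchy integral in the bulk]\label{bulk}
Let $\eta\in H^2$ be real, let $L>2+\max|\eta|$, and let $\Omega$ be the part of
$\{|x_2|<L\}$ on one side of the graph of $\eta$. Then
\[
\|\CC_\eta g\|_{H^{s+0.5}(\Omega)}\le C|g|_s\qquad\text{for }s=0.5,\ 1,\ 1.5,
\]
where $C$ depends only on $L$ and on a bound for $|\eta|_2$.
\end{lemma}

\begin{proof}
By density we may take $g$ smooth. Let $W=\CC_\eta g$. An integration by parts gives
\begin{equation}\label{dW}
\partial_\zeta W=\CC_\eta(g'/z').
\end{equation}
So $W$ is $C^1$ up to the graph from each side. It is bounded, and $\nabla W$ decays
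exponentially as $|x_2|\to\infty$. Choose $\tilde g\in C_c^\infty(\TT\times\RR)$ with
$\tilde g(\cdot,0)=g$ and $\|\tilde g\|_{H^1}\le C|g|_{0.5}$. Put
$E=\tilde g(x_1,x_2-\eta(x_1))$ below the graph and $E=0$ above it. By \eqref{plemelj},
$Y=W-E$ has no jump, so it is Lipschitz on the whole cylinder. Its Jacobian therefore
integrates to zero, which means that
\[
\int_{\TT\times\RR}|\nabla Y|^2=4\int_{\TT\times\RR}|\partial_{\bar\zeta}Y|^2
=4\int_{\{x_2<\eta\}}|\partial_{\bar\zeta}E|^2\le C|g|_{0.5}^2 .
\]
Hence $\|\nabla W\|_{L^2(\Omega)}\le C|g|_{0.5}$. As $|W|\le C|g|_0$ on $|x_2|=L$, the
case $s=0.5$ follows. The case $s=1.5$ follows from it by \eqref{dW} and
\eqref{product}. Interpolation gives the case $s=1$.
\end{proof}

\begin{lemma}[Estimates for $u$ and $p$]\label{pressure}
For $s=2$ and $s=2.5$, and for $h\in\OO\cap H^s$,
\[
\|u^\pm\|_{H^{s-0.5}(\Omega^\pm)}+\|p^\pm+x_2\|_{H^{s+0.5}(\Omega^\pm)}\le C|h|_s .
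\]
\end{lemma}

\begin{proof}
Lemma \ref{solve} gives $|\omega|_1+|g_j|_1\le C|h|_2$. Now let $h\in H^{2.5}$. Since
$f\in H^{2.5}$ and $(1/z_j')'=-z_j''/(z_j')^2$, we have
$|z_j'|_{1.5}+|1/z_j'|_{1.5}\le C(1+|h|_{2.5})$. By \eqref{S}, Lemma \ref{comm} and
\eqref{product},
\[
|S_j\omega|_{1.5}\le C(1+|h|_{2.5})|\omega|_1\le C|h|_{2.5} .
\]
Then \eqref{fredholm} gives $|\omega|_{1.5}\le C|h|_{2.5}$, and \eqref{product} gives
$|g_j|_{1.5}\le C|h|_{2.5}$.

Each layer lies on one side of each of the four curves in \eqref{ansatz}. So Lemma
\ref{bulk} gives both bounds for $u$. Those for $\phi=p+x_2$ follow, since
$\nabla\phi=-u/\beta$, $\jump\phi=0$, and $\phi=h$ on $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{local}: Local well-posedness}

\subsection{Existence}
By \eqref{RT}, $a(h_0)\ge2\nu$ for some $\nu>0$. Choose $\rho>0$ so small that
\[
B=\Big\{h\in H^2(\TT;\RR):\ \int h=0,\ \ |h''-h_0''|_0\le\rho\Big\}
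\]
lies in $\OO$, that $a\ge\nu$ on $B$, that $A$ and $r$ are Lipschitz on $B$, and that
Lemma \ref{garding} holds uniformly on $B$. For $T\le1$, the space $X_T=C([0,T];B)$ is
complete for the distance $\operatorname{dist}(h_1,h_2)=\max_{[0,T]}|h_1''-h_2''|_0$.

Given $h\in X_T$, Lions' theorem provides a unique $w\in\WW_T$ with
\[
w_t+A(h)w=r(h),\qquad w(0)=h_0'' .
\]
Since $A(h)w$ and $r(h)$ are derivatives, $w$ has zero mean. Let $\Phi(h)$ be the
function of zero mean with $\Phi(h)''=w$.

If $w_1,w_2$ correspond to $h_1,h_2\in X_T$, then $w_1-w_2$ vanishes at $t=0$ and
\[
(\partial_t+A(h_1))(w_1-w_2)=\big(A(h_2)-A(h_1)\big)w_2+r(h_1)-r(h_2).
\]
So \eqref{lions} gives, with $C_0$ independent of $T$,
\begin{equation}\label{diff}
\|w_1-w_2\|_T\le C_0\big(\|w_2\|_{L^2(0,T;H^{0.5})}+\sqrt T\big)
\operatorname{dist}(h_1,h_2).
\end{equation}
Put
\[
N_T(w)=\max_{[0,T]}|w-h_0''|_0+\|w\|_{L^2(0,T;H^{0.5})}+\sqrt T,
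\]
and let $w_*\in\WW_1$ correspond to the constant path $h\equiv h_0$. Then
$N_T(w_*)\to0$ as $T\to0$. Taking $h_2\equiv h_0$ in \eqref{diff}, we find for every
$h\in X_T$ that
\[
N_T(w)\le N_T(w_*)+\|w-w_*\|_T\le(1+C_0\rho)N_T(w_*).
\]
Fix $T$ so that the right side is at most $\min\{\rho,1/(2C_0)\}$. Then $\Phi$ maps
$X_T$ into itself, and by \eqref{diff} it is a contraction. The same is true for every
smaller $T$.

The fixed point $h$ satisfies $h(0)=h_0$ and $h''\in\WW_T$. Thus
\[
h\in C([0,T];H^2)\cap L^2(0,T;H^{2.5}),\qquad h_t\in L^2(0,T;H^{1.5}).
\]
By \eqref{quasi}, $(h_t-F(h))''=0$. Both $h_t$ and $F(h)$ have zero mean, so
\eqref{evol} holds, and we have a solution of \eqref{muskat}. Multiplying \eqref{evol}
by $h$ and using \eqref{green} gives \eqref{law}. The set $h([0,T])$ is compact in
$\OO$, so Lemma \ref{pressure} holds on it with one constant. This gives the stated
bounds for $u$ and $p$.

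\subsection{Continuity in time of the velocity and pressure}
Let $\psi$ be as in Remark \ref{meaning}. By \eqref{ansatz}, $U\circ\psi$ is a sum of
four terms $P(t)g(t)$, where $P(t)g=(\CC_{\eta(t)}g)\circ\psi(t)$, and where
$\eta(t)\in H^2$ and $g(t)\in H^1$ are continuous in $t$. Since
$\psi(t)\in C^1\cap W^{2,4}$, composition with $\psi(t)$ is bounded on $H^1$ and $H^2$,
hence on $H^{1.5}$. By Lemma \ref{bulk}, $P(t)$ is therefore bounded from $H^s$ to
$H^{s+0.5}(\DD^\pm)$ for $s=1$ and $s=1.5$, locally uniformly in $t$.

For a fixed smooth $g$, the function $P(t)g$ is continuous in $t$ at each point of
$\DD^\pm$, and it is bounded in $H^2(\DD^\pm)$. By compactness, it is continuous in
$H^{1.5}(\DD^\pm)$. The bound for $s=1$ extends this to every fixed $g\in H^1$, and
then to $P(t)g(t)$. So $u\circ\psi$ is continuous in the algebra $H^{1.5}(\DD^\pm)$,
and so is $\nabla(p\circ\psi)=-(\nabla\psi)^T(u\circ\psi/\beta+(0,1))$. The conditions
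$p^+=0$ on $\Gamma(t)$ and $\jump p=0$ fix the additive constants. Hence $p\circ\psi$
is continuous in $H^{2.5}(\DD^\pm)$.

\subsection{Uniqueness}
Let $(\tilde h,\tilde u,\tilde p)$ be another solution in the stated class. Since
$H^{2.5}(\Omega^\pm)\subset C^1(\overline{\Omega^\pm})$, the function $\tilde p+x_2$ is
the solution of \eqref{elliptic} for $\tilde h$. So $\tilde h_t=F(\tilde h)$, and
$\tilde h$ has zero mean. By \eqref{quasi}, $w=\tilde h''$ belongs to $\WW_T$ and solves
$w_t+A(\tilde h)w=r(\tilde h)$.

Let $[0,t_0]$ be the largest interval on which $\tilde h=h$, and suppose that $t_0<T$.
Since $a(h(t_0))\ge\nu$, the construction above can be restarted from $h(t_0)$. By
continuity in $H^2$, both $h$ and $\tilde h$ stay in the new ball $B$ for a short time.
There they are fixed points of the same contraction, so they agree beyond $t_0$. This
contradiction proves uniqueness. \qed

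\section{Proof of Theorem \ref{global}: Global well-posedness and decay}
Let $f=0$. We have $F(0)=0$ and $a(0)=\beta^+$, so \eqref{notouch} and \eqref{RT} hold
near $0$ in $H^2$. Also $r(0)=0$, by \eqref{quasi}.

\subsection{The linearized problem}
By Lemma \ref{solve}, $DF(0)=-G(0)$. For $h=0$, the solution of \eqref{elliptic} at
frequency $k$ is a multiple of
\begin{align*}
\phi^-&=e^{ikx_1}\cosh\big(k(x_2+2)\big),\\
\phi^+&=e^{ikx_1}\Big(\cosh k\,\cosh\big(k(x_2+1)\big)
+\frac{\beta^-}{\beta^+}\sinh k\,\sinh\big(k(x_2+1)\big)\Big).
\end{align*}
Hence $G(0)$ is a Fourier multiplier, whose symbol for $k\ne0$ is
\begin{equation}\label{symbol}
\beta^+k\tanh k\;\frac{\beta^++\beta^-}{\beta^++\beta^-\tanh^2k}
\ \ge\ \beta^+|k|\tanh1\ \ge\ \frac{\beta^+}2\sqrt{1+k^2}.
\end{equation}
Subtracting from \eqref{quasi} its derivative at $0$ in the direction $h$, we get
\[
\big(F(h)+G(0)h\big)''=\big(A(0)-A(h)\big)h''+r(h)-Dr(0)h .
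\]
The maps $A$ and $r$ are smooth, and $F(h)+G(0)h$ has zero mean. Therefore, for
$h\in H^{2.5}$ with $|h|_2$ small,
\begin{equation}\label{quadratic}
|F(h)+G(0)h|_{1.5}\le C_1|h|_2|h|_{2.5} .
\end{equation}

\subsection{The energy estimate and conclusion}
Choose $\mathscr C\le\beta^+/(4C_1)$ so small that the ball $|h|_2\le\mathscr C$ lies
in $\OO$, and that $a>0$, \eqref{quadratic} and Lemma \ref{pressure} hold uniformly on
it. Let $h_0$ have zero mean and $|h_0|_2<\mathscr C$. Let $[0,T^*)$ be the largest
interval on which the solution exists and satisfies $|h|_2<\mathscr C$. By
\eqref{symbol} and \eqref{quadratic}, on this interval
\[
\frac d{dt}|h|_2^2\le-\big(\beta^+-2C_1|h|_2\big)|h|_{2.5}^2\le-\gamma|h|_{2.5}^2,
\qquad\gamma=\frac{\beta^+}2 .
\]
It follows that
\[
|h(t)|_2\le|h_0|_2\,e^{-\gamma t/2},\qquad
\gamma\int_0^{T^*}|h|_{2.5}^2\,dt\le|h_0|_2^2 .
\]
Moreover $|h_t|_{1.5}\le C|h|_{2.5}$, by \eqref{quadratic}. If $T^*$ were finite, we
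would have $h''\in\WW_{T^*}$. Then $h$ would have a limit in $H^2$ at $T^*$, of norm at
most $|h_0|_2<\mathscr C$, and Theorem \ref{local} would continue it. So $T^*=\infty$.
Lemma \ref{pressure} gives the square integrability of $u$ and $p+x_2$ on $(0,\infty)$.
Continuity in time and uniqueness follow as in the previous section. \qed

\begin{remark}[Curved layers]
If a constant factor is allowed in the decay estimate, then $f=0$ can be replaced by
any $f\in H^{2.5}$ with $\max|f|<1$. Indeed, we still have $0\in\OO$, $a(0)=\beta^+$
and $r(0)=0$. For small $h$ of zero mean, \eqref{quasi}, Lemma \ref{garding} and
interpolation give $\frac d{dt}|h''|_0^2+c|h|_{2.5}^2\le C|h|_0^2$. By \eqref{green}
and the Poincar\'e and trace inequalities, $\frac d{dt}|h|_0^2\le-c|h|_0^2$. So for
large $M$, the energy $\mathscr E=|h''|_0^2+M|h|_0^2$ satisfies
$\frac d{dt}\mathscr E\le-c|h|_{2.5}^2$. The argument above, with $\mathscr E$ in place
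of $|h|_2^2$, gives for small data a global solution with
$|h(t)|_2\le C|h_0|_2e^{-c't}$, where $c'>0$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AMW} H. Abels, B.-V. Matioc and C. Walker, Well-posedness of the
gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\RR)$,
arXiv:2612.15014.

\bibitem{AK} T. Alazard and H. Koch, The Hele-Shaw semi-flow, arXiv:2312.13678.

\bibitem{AMS} T. Alazard, N. Meunier and D. Smets, Lyapunov functions, identities and
the Cauchy problem for the Hele-Shaw equation, \emph{Comm. Math. Phys.} 377 (2020);
arXiv:1907.03691.

\bibitem{AG} D. Alonso-Or\'an and R. Granero-Belinch\'on, Global existence and decay of
the inhomogeneous Muskat problem with Lipschitz initial data, arXiv:2108.11111.

\bibitem{Amb} D. M. Ambrose, Well-posedness of two-phase Hele-Shaw flow without surface
tension, \emph{European J. Appl. Math.} 15 (2004), 597--607.

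\bibitem{BMO} G. R. Baker, D. I. Meiron and S. A. Orszag, Generalized vortex methods
for free-surface flow problems, \emph{J. Fluid Mech.} 123 (1982), 477--501.

\bibitem{BHL} J. T. Beale, T. Y. Hou and J. S. Lowengrub, Growth rates for the
linearized motion of fluid interfaces away from equilibrium, \emph{Comm. Pure Appl.
Math.} 46 (1993), 1269--1301.

\bibitem{BCG} L. C. Berselli, D. C\'ordoba and R. Granero-Belinch\'on, Local
solvability and turning for the inhomogeneous Muskat problem, \emph{Interfaces Free
Bound.} 16 (2014); arXiv:1311.2194.

\bibitem{CGS} C. H. A. Cheng, R. Granero-Belinch\'on and S. Shkoller, Well-posedness of
the Muskat problem with $H^2$ initial data, \emph{Adv. Math.} 286 (2016), 32--104.

\bibitem{CL} Ph. Cl\'ement and S. Li, Abstract parabolic quasilinear equations and
application to a groundwater flow problem, \emph{Adv. Math. Sci. Appl.} 3 (1993/94),
17--32.

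\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A maximum principle applied to
quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004), 511--528.

\bibitem{CCG} A. C\'ordoba, D. C\'ordoba and F. Gancedo, Interface evolution: the
Hele-Shaw and Muskat problems, \emph{Ann. of Math.} 173 (2011); arXiv:0806.2258.

\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical
Methods for Science and Technology, Vol. 5: Evolution Problems I}, Springer, 1992.

\bibitem{DGN} H. Dong, F. Gancedo and H. Q. Nguyen, Global well-posedness for the
one-phase Muskat problem, \emph{Comm. Pure Appl. Math.} 76 (2023); arXiv:2103.02656.

\bibitem{Dou} J. Douglas, Solution of the problem of Plateau, \emph{Trans. Amer. Math.
Soc.} 33 (1931), 263--321.

\bibitem{GS} R. Granero-Belinch\'on and S. Shkoller, Well-posedness and decay to
equilibrium for the Muskat problem with discontinuous permeability, \emph{Trans. Amer.
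Math. Soc.} 372 (2019), 2255--2286; arXiv:1611.06147.

\bibitem{Mat1} B.-V. Matioc, Viscous displacement in porous media: the Muskat problem
in 2D, \emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1701.00992.

\bibitem{Mat2} B.-V. Matioc, Well-posedness and stability results for some periodic
Muskat problems, arXiv:1804.10403.

\bibitem{Mus} N. I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff,
1953.

\bibitem{NP} H. Q. Nguyen and B. Pausader, A paradifferential approach for
well-posedness of the Muskat problem, \emph{Arch. Ration. Mech. Anal.} 237 (2020);
arXiv:1907.03304.

\bibitem{PS} N. Patel and N. Shankar, Global results for the inhomogeneous Muskat
problem, \emph{Interfaces Free Bound.} 28 (2026), 367--397.

\bibitem{Per} T. Pernas-Casta\~no, Local-existence for the inhomogeneous Muskat
problem, \emph{Nonlinearity} 30 (2017); arXiv:1604.01660.

\end{thebibliography}

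\end{document}
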